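\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{quest}[theo]{Question}
\newtheorem{ex}[theo]{Example}

\begin{document}
\title{On the size of minimal arbitrarily partitionable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a minimal arbitrarily partitionable graph, that is, a graph that has a connected partition of every type but loses this property when any edge is deleted, can have $n$ vertices and $\Omega(n^2/\log^8 n)$ edges. This disproves a conjecture of Ravaux that such graphs have $O(n)$ edges, and replaces the linear lower bound of Baudon, Przyby\l o, and Wo\'zniak by one with the best possible exponent. The proof rests on a family of spider-like graphs in which the existence of connected partitions of all types is decided by the types with nearly equal parts. We also show that every graph on $N$ vertices is an induced subgraph of a minimal arbitrarily partitionable graph with $O(N\log^{9/2}N)$ vertices. In particular, these graphs can contain cliques of nearly linear size.
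\end{abstract}

\section{Introduction}

In 2002, Barth, Baudon, and Puech began the study of graphs that can be cut into connected pieces of any prescribed sizes \cite{BBP}. An $n$-vertex graph is \emph{arbitrarily partitionable}, or \emph{AP} for short, if it has a connected partition of type $\lambda$ for every partition $\lambda$ of $n$. The property lies between having a Hamiltonian path and having a perfect or near-perfect matching. It also arises in algebraic combinatorics: Wolfgang showed that a connected graph is AP whenever its chromatic symmetric function, in the sense of Stanley \cite{S95}, is $e$\nobreakdash-positive \cite{W97}.

Much of what is known about AP graphs comes from exhibiting a type that a graph is missing. In this way Hor\v{n}\'ak and Wo\'zniak bounded the maximum degree of an AP tree by six \cite{HW}, and Barth and Fournier lowered the bound to four \cite{BF}. With $e$\nobreakdash-positivity as the goal, missing types for trees and graphs with cut vertices were later found by Dahlberg, She, and van Willigenburg \cite{DSvW}, by Zheng \cite{Z}, and by Tom \cite{Tom}. Larger cutsets are treated in \cite{BFPW, BDPR}.

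Another line of work asks how many edges are needed to make a graph AP. Since the property survives the addition of edges, the graphs to consider are the \emph{minimal} AP graphs, which have no proper AP spanning subgraph. A graph with a Hamiltonian path needs only $n-1$ of its edges, and any one connected partition is witnessed by a spanning forest. Minimal AP graphs are not all trees, but Ravaux conjectured that they are always sparse. The following are his conjecture and the best lower bound for large graphs that we know of.

\begin{conj}[Ravaux \cite{R}; see also \cite{BPW, Ben}] \label{conj: Ravaux}
There is a constant $C$ such that every minimal AP graph on $n$ vertices has at most $Cn$ edges.
\end{conj}

\begin{theo}[Baudon, Przyby\l o, and Wo\'zniak \cite{BPW}]
If the constant $C$ in Conjecture~\ref{conj: Ravaux} exists, then $C \geq 31/30$.
\end{theo}

More recently, Bensmail listed the minimal AP graphs on at most ten vertices and investigated the minimum degree, maximum degree, and clique number of minimal AP graphs in general \cite{Ben}. In this paper we show that Conjecture~\ref{conj: Ravaux} is false, and that the trivial quadratic bound is correct up to a power of $\log n$.

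Our approach comes from Zheng's work on spiders \cite{Z}, which builds on \cite{DSvW}. There one picks a type whose parts are nearly equal and are longer than certain legs, so that those legs cannot be cut \cite[Theorem 3.6]{Z}, and one keeps track of the residues of the leg lengths modulo the part size \cite[Theorem 3.4]{Z}. Both ideas are used there to prove that a graph is not AP. We use the first to build graphs that stop being AP when any one of many edges is removed, and the second to prove that the graphs themselves are AP. The rest of the paper is organized in the following way.

In Section~\ref{sec: bg} we fix notation and define essential edges.

In Section~\ref{sec: cond} we attach a weighted graph $H$ to the legs of a spider whose center has been enlarged to a clique. Theorem~\ref{th: criterion} shows that the resulting graph is AP exactly when $H$ can be divided into connected sets of nearly equal weights in every possible way.

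In Section~\ref{sec: dense} we construct a weighted graph in which each edge of a large complete bipartite subgraph is needed for one such division. This gives our main result, stated in Theorem~\ref{th: main}.

\begin{theo*}
For infinitely many $n$, there is a minimal AP graph with $n$ vertices and $\Omega(n^2/\log^8 n)$ edges.
\end{theo*}

In Section~\ref{sec: more} we modify the construction so that the needed edges form any prescribed graph. The result is Theorem~\ref{th: universal}.

\begin{theo*}
Every graph on $N \geq 2$ vertices is an induced subgraph of a minimal AP graph with $O(N\log^{9/2}N)$ vertices.
\end{theo*}

We close in Section~\ref{sec: fin} with some questions that our construction leaves open.

\section{Background} \label{sec: bg}

All graphs are finite and simple, and logarithms are to base $2$. We write $\lambda = (\lambda_1, \ldots, \lambda_\ell) \vdash n$ when $\lambda_1 \geq \cdots \geq \lambda_\ell$ are positive integers with sum $n$. These integers are the \emph{parts} of $\lambda$, and $m^j$ stands for $j$ parts equal to $m$. The \emph{order} of a path is its number of vertices.

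\begin{definition}
A nonempty set of vertices is \emph{connected} if it induces a connected subgraph. A \emph{connected partition} of a graph $G$ is a division of $V(G)$ into connected sets, and its \emph{type} is the partition of $|V(G)|$ formed by the sizes of these sets. If no connected partition has type $\lambda$, then $G$ is \emph{missing} $\lambda$.
\end{definition}

Thus a graph is AP when no type is missing. The \emph{spider} $S(\lambda_1, \ldots, \lambda_d)$ is the tree obtained by joining a center to one end of each of $d$ disjoint paths of orders $\lambda_1, \ldots, \lambda_d$, its legs. The next example contains the simplest case of the argument that we take from \cite{DSvW, Z}.

\begin{ex}
The spider $S(2,2,2)$ is missing the type $(4,3)$. Indeed, a connected set that avoids the center lies in a leg and has at most two vertices, so both sets would have to contain the center.
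\end{ex}

We will not need to describe any minimal AP graph completely. It is enough to find edges that cannot be discarded.

\begin{definition}
An edge $e$ of an AP graph $G$ is \emph{essential} if $G - e$ is not AP.
\end{definition}

\begin{lemma} \label{lm: essential}
Every AP graph $G$ has a spanning subgraph that is a minimal AP graph. Every AP spanning subgraph of $G$ contains all of the essential edges of $G$.
\end{lemma}

\begin{proof}
For the first statement, take an AP spanning subgraph with the fewest edges. For the second, if an AP spanning subgraph omits $e$, then its connected partitions are connected partitions of $G - e$, so $e$ is not essential.
\end{proof}

Beyond this, we use only Bertrand's postulate, that there is a prime strictly between $x$ and $2x$ for every integer $x \geq 2$, and the standard estimate $\binom{r}{r/2} \geq 2^r/\sqrt{2r}$ for even $r \geq 2$.

\section{Partition conditions for graphs with legs} \label{sec: cond}

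In this section we reduce the AP property, for a certain family of graphs, to a condition on a much smaller weighted graph. Throughout, $m$ is a prime and $D$ is an integer with $1 \leq D < m$. The weight of a set of vertices is the sum of the weights of its members.

\begin{definition}
An \emph{$(m,D)$-weighted graph} is a graph $H$ with integer vertex weights satisfying $D < w(v) < m$, whose total weight is
\begin{equation*}
    W = cm + D
\end{equation*}
for some integer $c \geq D$. We say that $H$ \emph{realizes} $\delta = (\delta_1, \ldots, \delta_\ell) \vdash D$ if $V(H)$ can be divided into $c$ connected sets whose weights are $(m + \delta_1, \ldots, m + \delta_\ell, m^{c-\ell})$.
\end{definition}

Note that $\ell \leq D \leq c$, and that $H$ is not required to be connected.

\begin{definition} \label{def: G(H)}
Let $H$ be an $(m,D)$-weighted graph. The graph $G(H)$ is formed from the following disjoint pieces:
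\begin{enumerate}
    \item a clique $K$ on $W$ vertices, called the \emph{center};
    \item $W$ paths of order $m-1$, called the \emph{spare paths};
    \item for each $v \in V(H)$, a path $L_v$ of order $w(v)$, called a \emph{leg}, that has $v$ as one end. The other end is its \emph{free end}.
\end{enumerate}
To these we add the edges of $H$, and we join every vertex of $K$ to every vertex of $H$ and to every vertex of every spare path.
\end{definition}

Cliques joined to disjoint unions of small graphs have been used before to study cutsets; see the semistars of \cite{BDPR}. The graph $G(H)$ has
\begin{equation} \label{eq: order}
    n = W(m+1) = (W + c)m + D
\end{equation}
vertices. For $\delta = (\delta_1, \ldots, \delta_\ell) \vdash D$, define
\begin{equation*}
    \lambda(\delta) = (m + \delta_1, \ldots, m + \delta_\ell, m^{W + c - \ell}) \vdash n.
\end{equation*}
The parts of $\lambda(\delta)$ are nearly equal, and all of them are longer than every leg and every spare path. This leaves very little freedom.

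\begin{lemma} \label{lm: rigid}
The graph $G(H)$ has a connected partition of type $\lambda(\delta)$ if and only if $H$ realizes $\delta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the legs, so that $|\Gamma| = W$.

If $H$ realizes $\delta$, replace each vertex $v$ by its leg $L_v$. This divides $\Gamma$ into $c$ connected sets of sizes $(m + \delta_1, \ldots, m + \delta_\ell, m^{c-\ell})$. Pairing the vertices of $K$ with the spare paths gives the remaining $W$ sets of size $m$.

Conversely, suppose that we have a connected partition of type $\lambda(\delta)$. It has $W + c$ sets, each of size at least $m$, and at most $W$ of them meet $K$. A set that avoids $K$ is too large to lie in a spare path, so it lies in $\Gamma$. Hence at least $c$ sets lie in $\Gamma$. Since $|\Gamma| < (c+1)m$, exactly $c$ sets do, and they cover all but at most $D$ vertices of $\Gamma$.

A connected set that meets $L_v$ but avoids $v$ is contained in $L_v - v$, and so has fewer than $m$ vertices. Therefore every leg is contained in a single set of the partition. Each leg has more than $D$ vertices, so the $c$ sets lying in $\Gamma$ cover all of $\Gamma$. Their sizes then sum to $cm + D$, which means that they include every set of size greater than $m$. Each of them is a connected union of legs, and the only edges between different legs are the edges of $H$. Their intersections with $V(H)$ therefore show that $H$ realizes $\delta$.
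\end{proof}

We next show that most other types are present for reasons that have nothing to do with the edges of $H$. The point is a count of residues. The order $m-1$ of a spare path has the largest possible residue modulo $m$, but since $m$ is prime, it does not have the largest possible residue modulo any $k$ with $2 \leq k < m$. Each spare path thus saves at least one vertex, and together they save enough to pay for all of the legs.

\begin{lemma} \label{lm: pack}
Let $G'$ be the subgraph of $G(H)$ induced by the center, the spare paths, and any collection of legs. If $\lambda \vdash |V(G')|$ has at most $W$ parts of size at least $m$, then $G'$ has a connected partition of type $\lambda$.
\end{lemma}

\begin{proof}
Call the first $W$ parts of $\lambda$, or all of its parts if there are fewer than $W$, the \emph{head} parts. Call the others the \emph{tail} parts. Every tail part is less than $m$.

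We \emph{place} a tail part $x$ on a leg or a spare path by cutting off the last $x$ unused vertices, working from the free end of the leg or from a fixed end of the spare path. The unused portion of a leg $L_v$ is its \emph{remnant}. It has fewer than $m$ vertices, and it is either empty or a path containing $v$.

It suffices to place all of the tail parts and then assign the remnants to head parts so that each head part $\lambda_i$ receives at most $\lambda_i - 1$ vertices. Indeed, we can then give each head part one vertex of $K$, and bring it up to its full size with unused vertices of $K$ and of the spare paths. The totals agree because $\lambda \vdash |V(G')|$. Each set built in this way is connected, since its vertex in $K$ is adjacent to all of the added vertices and to an end of each of its nonempty remnants.

Begin by placing tail parts on legs for as long as some unplaced tail part fits on some leg. There are two cases.

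First suppose that no tail part is left unplaced, and let $\rho$ be the total size of the remnants. The center and the spare paths are untouched, so the head parts sum to $Wm + \rho$. Their capacities $\lambda_i - 1$ therefore sum to at least $W(m-1) + \rho$. Assign the remnants one at a time. At every step the unused capacity is at least $W(m-1)$ in total, so one of the at most $W$ head parts has unused capacity at least $m-1$ and can take the next remnant.

Now suppose that some tail part is left unplaced. Then there are exactly $W$ head parts. With $k = \lambda_W$, every head part is at least $k$ and every tail part is at most $k$. An unplaced tail part fits on no leg, so every remnant has at most $k-1$ vertices. There are at most $W$ legs, so we may assign the remnants to distinct head parts.

It remains to place the other tail parts. We take them in weakly decreasing order and place each on any spare path that has room. Suppose that we reach a part $x$ that fits on none. The number of unused vertices of $G'$ is the sum of the parts not yet placed, so it is at least
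\begin{equation} \label{eq: unused}
    Wk + x > Wk.
\end{equation}
If $k = 1$, then $x = 1$, and the remnants and the spare paths have no unused vertices. Only the $W$ vertices of $K$ remain, contrary to \eqref{eq: unused}.

If $k \geq 2$, we claim that every spare path has at most $k-2$ unused vertices. This is clear when $x < k$. When $x = k$, we have $k < m$, and every part placed on a spare path so far equals $k$. The number of unused vertices on a spare path is then the residue of $m - 1$ modulo $k$, which is not $k-1$ because $k \nmid m$. This proves the claim. Counting the center, the spare paths, and the remnants in turn, we find at most
\begin{equation*}
    W + W(k-2) + W = Wk
\end{equation*}
unused vertices, again contrary to \eqref{eq: unused}. Hence all of the tail parts can be placed.
\end{proof}

We can now prove the criterion.

\begin{theo} \label{th: criterion}
Let $H$ be an $(m,D)$-weighted graph. Then $G(H)$ is AP if and only if $H$ realizes every $\delta \vdash D$.
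\end{theo}

\begin{proof}
The forward direction follows from Lemma~\ref{lm: rigid}. For the reverse direction, let $\lambda \vdash n$ have exactly $p$ parts of size at least $m$. If $p \leq W$, we apply Lemma~\ref{lm: pack} with all of the legs. Otherwise \eqref{eq: order} lets us write $p = W + c - j$ with $0 \leq j < c$, and
\begin{equation} \label{eq: excess}
    \sum_{\lambda_i \geq m} (\lambda_i - m) + \sum_{\lambda_i < m} \lambda_i = n - pm = jm + D.
\end{equation}

Suppose that $j \geq 1$. By \eqref{eq: excess}, at most $jm + D \leq W$ parts are greater than $m$, so at least $p - W = c - j$ parts are equal to $m$. Since $H$ realizes the one-part partition $(D)$, it has $c - 1 \geq c - j$ disjoint connected sets of weight $m$. Choose $c - j$ of them, and use the corresponding unions of legs as sets of size $m$. What is left of $\lambda$ has exactly $W$ parts of size at least $m$, so Lemma~\ref{lm: pack}, applied with the remaining legs, completes the partition.

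Finally, suppose that $j = 0$. Let $s$ be the sum of the parts less than $m$, so that $s \leq D$ by \eqref{eq: excess}. Deleting these parts and adding $s$ to $\lambda_1$ produces $\lambda(\delta)$ for some $\delta \vdash D$. Take the connected partition of type $\lambda(\delta)$ built in the first half of the proof of Lemma~\ref{lm: rigid}. It has a set of size $\lambda_1 + s = m + \delta_1$ that is a union of legs. Let $L_v$ be one of these legs. Since $w(v) > D \geq s$, we can cut all of the parts less than $m$ from the free end of $L_v$ without removing $v$. The rest of the set is connected and has size $\lambda_1$, so we obtain a connected partition of type $\lambda$.
\end{proof}

\begin{coro} \label{cor: essential}
Suppose that $H$ realizes every $\delta \vdash D$, and let $e$ be an edge of $H$. If $H - e$ fails to realize some $\delta \vdash D$, then $e$ is an essential edge of the AP graph $G(H)$.
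\end{coro}

\begin{proof}
Apply Theorem~\ref{th: criterion} to $H$ and to $H - e$, noting that $G(H) - e = G(H - e)$.
\end{proof}

\section{Graphs with many essential edges} \label{sec: dense}

The number of partitions of $D$ grows faster than any power of $D$, while each vertex of $H$ contributes fewer than $m(m+1)$ vertices to $G(H)$. We exploit this by making a different partition of $D$ responsible for each edge of a dense graph. The weighted graphs that we use are divided into sets of two vertices, so realizing a partition becomes a question about matchings.

\begin{definition}
The \emph{excess} of an edge $uv$ in an $(m,D)$-weighted graph is $w(u) + w(v) - m$. The graph is \emph{paired} if every edge has nonnegative excess, there are two \emph{terminals} $s$ and $t$ with $w(s) + w(t) = m + D$, and the other vertices are covered by a specified matching of edges of excess $0$. We call the edges of this matching \emph{mate edges}, and all other edges \emph{links}. A \emph{route} is a path from $s$ to $t$ that alternates between links and mate edges. Its \emph{type} is the multiset of positive excesses of its links.
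\end{definition}

A paired graph of total weight $cm + D$ has $2c$ vertices. A route begins and ends with a link. If it has $j$ links, then it has $j - 1$ mate edges, so its vertices have total weight $jm + D$. The excesses of its links therefore sum to $D$, and its type is a partition of $D$. The next lemma is the usual alternating path argument from matching theory.

\begin{lemma} \label{lm: routes}
Let $H$ be paired and let $\delta \vdash D$.
\begin{enumerate}
    \item If $H$ has a route of type $\delta$, then $H$ realizes $\delta$.
    \item If every route of type $\delta$ contains the link $e$, then $H - e$ does not realize $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, the links of the route and the mate edges off the route form a perfect matching. Its $c$ edges are connected sets of the required weights.

For item 2, suppose that $H - e$ realizes $\delta$. Each of the $c$ sets has at least two vertices, because a single vertex has weight less than $m$. As there are $2c$ vertices, the sets form a perfect matching $M$ of $H - e$, and the positive excesses of its edges are the parts of $\delta$. In the symmetric difference of $M$ and the set of mate edges, the terminals have degree $1$ and all other vertices have degree $0$ or $2$. So this symmetric difference contains a route whose links belong to $M$. The type of this route is a submultiset of $\delta$ with sum $D$, and hence equals $\delta$. The route avoids $e$, a contradiction.
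\end{proof}

We now describe the construction. Fix an even integer $r \geq 2$ and set
\begin{equation*}
    D = 4r^2 + \frac{r}{2} + 1.
\end{equation*}
Choose a prime $m$ with $4D < m < 8D$, and let $a = \frac{m+1}{2} + 2r^2$, so that
\begin{equation} \label{eq: a}
    2a + \frac{r}{2} = m + D.
\end{equation}
Let $A = \{1, 3, \ldots, 2r-1\}$ and $B = \{2, 4, \ldots, 2r\}$, and write $\sigma(S)$ for the sum of the elements of a set $S$. For all $S \subseteq A$ and $R \subseteq B$ we have
\begin{equation} \label{eq: large}
    D - \sigma(S) - \sigma(R) \geq D - r(2r+1) > 2r.
\end{equation}
Let $\delta(S,R) \vdash D$ be the partition whose parts are the elements of $S$, the elements of $R$, and $D - \sigma(S) - \sigma(R)$. By \eqref{eq: large}, the sets $S$ and $R$ can be read off from $\delta(S,R)$ as its odd and even parts of size at most $2r$.

Call a pair $(p,q)$ of positive integers \emph{forbidden} if $p = q$ or if $p$ and $q$ are both greater than $2r$. No two parts of $\delta(S,R)$ form a forbidden pair. Conversely, if no two parts of $\delta \vdash D$ form a forbidden pair, then its parts of size at most $2r$ are distinct and sum to less than $D$, and it has exactly one other part. In that case $\delta = \delta(S,R)$ for some $S$ and $R$.

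\begin{definition} \label{def: Hr}
The weighted graph $H_r$ has vertices $x_S$ for $S \subseteq A$, $y_R$ for $R \subseteq B$, and $b_p$ and $z_p$ for $1 \leq p \leq D$, with weights
\begin{equation*}
    w(x_S) = a - \sigma(S), \qquad w(y_R) = a + \frac{r}{2} - \sigma(R), \qquad w(b_p) = w(z_p) = a - p.
\end{equation*}
The terminals are $x_\emptyset$ and $y_\emptyset$. Every other vertex $u$ listed above is joined by a mate edge to an additional vertex $u'$ of weight $m - w(u)$. The links are given in the following table, together with their excesses.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Link & Range & Excess \\ \hline
$x_S\, x'_{S \cup \{i\}}$ & $S \subseteq A$, $i \in A \setminus S$ & $i$ \\
$y_R\, y'_{R \cup \{i\}}$ & $R \subseteq B$, $i \in B \setminus R$ & $i$ \\
$x_S\, y_R$ & $S \subseteq A$, $R \subseteq B$ & $D - \sigma(S) - \sigma(R)$ \\
$x_\emptyset\, b'_p$ & $1 \leq p \leq D$ & $p$ \\
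$b_p\, z'_{p+q}$ & $(p,q)$ forbidden, $p + q \leq D$ & $q$ \\
$z_p\, z'_q$ & $1 \leq p < q \leq D$ & $q - p$ \\
$z_D\, y_\emptyset$ & & $0$
\end{tabular}
\end{center}
\end{definition}

The excesses follow from the weights and \eqref{eq: a}, and none is negative. The unprimed vertices have weights between $a - D$ and $a + r/2$, so every vertex $u$, primed or not, satisfies $|w(u) - m/2| < D$. Since $m > 4D$, this gives $D < w(u) < m$. By \eqref{eq: a}, the terminals have total weight $m + D$. Hence $H_r$ is a paired $(m,D)$-weighted graph, with
\begin{equation} \label{eq: c}
    c = 2^{r+1} + 2D - 1 \geq D.
\end{equation}

An \emph{ascent} to $x_S$ is a path
\begin{equation*}
    x_\emptyset,\ x'_{S_1},\ x_{S_1},\ x'_{S_2},\ x_{S_2},\ \ldots,\ x'_{S},\ x_{S}
\end{equation*}
in which the elements of $S$ are added one at a time. For $S = \emptyset$ it is a single vertex. The excesses of its links are the elements of $S$. An ascent from $y_\emptyset$ to $y_R$ is defined in the same way, and its reverse is a \emph{descent} from $y_R$.

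\begin{lemma} \label{lm: Hr}
The graph $H_r$ has a route of every type $\delta \vdash D$. For all $S \subseteq A$ and $R \subseteq B$, every route of type $\delta(S,R)$ contains the link $x_S y_R$.
\end{lemma}

\begin{proof}
If $\delta$ has two parts $p$ and $q$ that form a forbidden pair, start with $x_\emptyset, b'_p, b_p, z'_{p+q}, z_{p+q}$. Use the remaining parts of $\delta$, in any order, to advance along the vertices $z'_i, z_i$ until $z_D$ is reached, and finish with the link $z_D y_\emptyset$. This is a route of type $\delta$. Otherwise $\delta = \delta(S,R)$ for some $S$ and $R$, and we take an ascent to $x_S$, the link $x_S y_R$, and a descent from $y_R$.

For the second statement, follow a route of type $\delta(S,R)$ from $x_\emptyset$. If its first link is $x_\emptyset b'_p$, then its next link is $b_p z'_{p+q}$ for a forbidden pair $(p,q)$. Then $p$ and $q$ are two parts of $\delta(S,R)$, which is impossible.

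Every other link at a vertex $x_U$ leads either to some $x'_{U \cup \{i\}}$, after which the route must take the mate edge to $x_{U \cup \{i\}}$, or to some $y_V$. So the route begins with an ascent to some $x_U$ followed by a link $x_U y_V$. If $V \neq \emptyset$, the next edge is the mate edge to $y'_V$, and the only links at $y'_V$ lead to vertices $y_{V \setminus \{i\}}$. Repeating this, we see that the rest of the route is a descent from $y_V$. Its type is therefore $\delta(U,V)$, so $U = S$ and $V = R$.
\end{proof}

By Lemmas~\ref{lm: routes} and \ref{lm: Hr} and Corollary~\ref{cor: essential}, the graph $G(H_r)$ is AP and all $4^r$ of the edges $x_S y_R$ are essential.

\begin{ex}
Let $r = 2$, so that $D = 18$, and take $m = 73$ and $a = 45$. The only route of type $\delta(\{3\},\{2\}) = (13,3,2)$ is
\begin{equation*}
    x_\emptyset,\ x'_{\{3\}},\ x_{\{3\}},\ y_{\{2\}},\ y'_{\{2\}},\ y_\emptyset.
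\end{equation*}
Its vertices have weights $45, 31, 42, 44, 29, 46$, so its links have weights $76$, $86$, and $75$. Here $c = 43$ and $W = 3157$. The graph $G(H_2)$ is AP, but after the edge $x_{\{3\}} y_{\{2\}}$ is deleted it is missing the type $(86, 76, 75, 73^{3197})$.
\end{ex}

It remains to count vertices.

\begin{theo} \label{th: main}
For every even $r \geq 10$, there is a minimal AP graph with $n$ vertices, where $2^r < n < 4800\, r^4\, 2^r$, and with at least
\begin{equation*}
    4^r > \frac{n^2}{4800^2 \log^8 n}
\end{equation*}
edges. In particular, Conjecture~\ref{conj: Ravaux} is false.
\end{theo}

\begin{proof}
By Lemma~\ref{lm: essential}, the graph $G(H_r)$ has a spanning subgraph that is a minimal AP graph, and this subgraph contains the $4^r$ essential edges $x_S y_R$. We have $D \leq 5r^2$, so $m + 1 \leq 8D \leq 40r^2$. For $r \geq 10$ we also have $2D \leq 10r^2 \leq 2^r$, so \eqref{eq: c} gives $c + 1 \leq 3 \cdot 2^r$. By \eqref{eq: order},
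\begin{equation} \label{eq: n bound}
    2^r < n = W(m+1) < (c+1)(m+1)^2 \leq 1600\,(c+1)\, r^4 \leq 4800\, r^4\, 2^r.
\end{equation}
Thus $r < \log n$ and $2^r > n/(4800 \log^4 n)$. Squaring gives the stated bound.
\end{proof}

\begin{coro} \label{cor: f(n)}
Let $f(n)$ be the largest number of edges in a minimal AP graph with at most $n$ vertices. Then $f(n) = \Omega(n^2/\log^8 n)$, and so $f(n) = n^{2 - o(1)}$.
\end{coro}

\begin{proof}
For large $n$, apply Theorem~\ref{th: main} with the largest even $r$ such that $4800\, r^4\, 2^r \leq n$. Then $r \leq \log n$ and $n < 4800 (r+2)^4 2^{r+2}$, so $2^r = \Omega(n/\log^4 n)$. The upper bound $f(n) \leq \binom{n}{2}$ is trivial.
\end{proof}

\section{More on minimal arbitrarily partitionable graphs} \label{sec: more}

The essential edges found in Section~\ref{sec: dense} form a complete bipartite graph. In this section we show that they can form any graph at all. The term $r/2$ in the weights of the vertices $y_R$ was included for this purpose: it allows one new vertex to stand in for both an $x_S$ and a $y_R$.

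Let $F$ be a graph with vertex set $\{1, \ldots, N\}$, and let $r \geq 2$ be an even integer with $\binom{r}{r/2} \geq N$. Choose distinct sets $S_1, \ldots, S_N \subseteq A$, each of size $r/2$, and let $R_i \subseteq B$ be obtained by adding $1$ to each element of $S_i$. Then $\sigma(R_i) = \sigma(S_i) + r/2$, so
\begin{equation} \label{eq: same weight}
    w(x_{S_i}) = w(y_{R_i}).
\end{equation}

\begin{definition}
The weighted graph $H_r(F)$ is obtained from $H_r$ in two steps.
\begin{enumerate}
    \item For each $i$, add a vertex $f_i$ of weight $w(x_{S_i})$, a vertex $f'_i$ of weight $m - w(f_i)$, the mate edge $f_i f'_i$, and the links $x_{S_i} f'_i$ and $y_{R_i} f'_i$.
    \item For each edge $ij$ of $F$, add the link $f_i f_j$ and delete the links $x_{S_i} y_{R_j}$ and $x_{S_j} y_{R_i}$.
\end{enumerate}
\end{definition}

By \eqref{eq: same weight}, the links added in the first step have excess $0$, and $f_i f_j$ has the same excess as each of the two links that it replaces. Every new weight already occurs in $H_r$. Hence $H_r(F)$ is a paired $(m,D)$-weighted graph, with $c = 2^{r+1} + 2D - 1 + N$.

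\begin{lemma} \label{lm: HrF}
The graph $H_r(F)$ has a route of every type $\delta \vdash D$. If $ij$ is an edge of $F$, then every route of type $\delta(S_i, R_j)$ contains the link $f_i f_j$.
\end{lemma}

\begin{proof}
Take the routes constructed in the proof of Lemma~\ref{lm: Hr}. If one of them uses a deleted link $x_{S_i} y_{R_j}$, replace that link by the path
\begin{equation} \label{eq: detour}
    x_{S_i},\ f'_i,\ f_i,\ f_j,\ f'_j,\ y_{R_j}.
\end{equation}
The result is a route of the same type, which proves the first statement.

Now let $ij$ be an edge of $F$, and follow a route of type $\delta(S_i, R_j)$ from $x_\emptyset$. As before, it cannot begin with a link $x_\emptyset b'_p$. It therefore begins with an ascent to some $x_U$, followed by a link to a vertex $y_V$ or to a vertex $f'_k$. The vertices $x'_U$ and $y'_V$ have the same links as in $H_r$. So in the first case the route ends with a descent from $y_V$ and has type $\delta(U,V)$. This forces $U = S_i$ and $V = R_j$, which is impossible because $x_{S_i} y_{R_j}$ was deleted.

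In the second case $U = S_k$, and the route continues with $f_k, f_l, f'_l$ for some edge $kl$ of $F$. The next link leads to $x_{S_l}$ or to $y_{R_l}$. From $x_{S_l}$, the route would have to take the mate edge to $x'_{S_l}$ and then follow an ascent backwards until it returned to $x_\emptyset$, which a path cannot do. So the link leads to $y_{R_l}$, and the route ends with a descent from $y_{R_l}$. It is thus made up of an ascent, a path of the form \eqref{eq: detour}, and a descent, and its type is $\delta(S_k, R_l)$. Hence $k = i$ and $l = j$, and the route contains $f_i f_j$.
\end{proof}

\begin{theo} \label{th: universal}
For every graph $F$ on $N \geq 2$ vertices, there is an AP graph with $O(N \log^{9/2} N)$ vertices in which every AP spanning subgraph contains $F$ as an induced subgraph. In particular, $F$ is an induced subgraph of a minimal AP graph with $O(N \log^{9/2} N)$ vertices.
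\end{theo}

\begin{proof}
Let $r$ be the least even integer with $r \geq 10$ and $\binom{r}{r/2} \geq N$, and let $G = G(H_r(F))$. The vertices $f_1, \ldots, f_N$ induce a copy of $F$ in $G$. By Lemmas~\ref{lm: routes} and \ref{lm: HrF} and Corollary~\ref{cor: essential}, the graph $G$ is AP and every edge of this copy is essential. By Lemma~\ref{lm: essential}, these vertices induce $F$ in every AP spanning subgraph of $G$, including a minimal one.

Since $N \leq 2^r$, we have $c + 1 \leq 4 \cdot 2^r$, and the calculation in \eqref{eq: n bound} shows that $G$ has fewer than $6400\, r^4\, 2^r$ vertices. If $r > 10$, then the choice of $r$ gives
\begin{equation*}
    \frac{2^{r-2}}{\sqrt{2r}} \leq \binom{r-2}{(r-2)/2} < N.
\end{equation*}
In all cases, then, $r = O(\log N)$ and $2^r = O(N \sqrt{\log N})$, and the bound follows.
\end{proof}

We record three consequences. The first concerns two of the parameters studied by Bensmail \cite{Ben}.

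\begin{coro}
The following statements hold.
\begin{enumerate}
    \item For infinitely many $n$, there is an $n$-vertex minimal AP graph whose clique number is $\Omega(n/\log^{9/2} n)$. The same lower bound holds for its chromatic number and its maximum degree.
    \item If a class of graphs is closed under taking induced subgraphs and does not contain all graphs, then some AP graph has no AP spanning subgraph in the class.
    \item Up to isomorphism, there are $2^{n^{2 - o(1)}}$ minimal AP graphs with at most $n$ vertices.
\end{enumerate}
\end{coro}

\begin{proof}
For item 1, apply Theorem~\ref{th: universal} to complete graphs. For item 2, apply it to a graph outside of the class.

For item 3, the upper bound is trivial. For large $n$, Theorem~\ref{th: universal} gives an $N = \Omega(n/\log^{9/2} n)$ such that each of the $2^{\binom{N}{2}}$ graphs on $\{1, \ldots, N\}$ is isomorphic to an induced subgraph of a minimal AP graph with at most $n$ vertices. One such host accounts for at most $n^N$ of these graphs. So there are at least $2^{\binom{N}{2}}/n^N = 2^{n^{2-o(1)}}$ nonisomorphic hosts.
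\end{proof}

\section{Further Avenues} \label{sec: fin}

Corollary~\ref{cor: f(n)} determines the exponent of $f(n)$, but not its order of magnitude. The logarithmic loss has two sources. We need $D$ to be of order $r^2$ so that it has $4^r$ different partitions, and $m$ must exceed $D$ so that the sets meeting the center cannot absorb a leg. Each vertex of $H_r$ then costs on the order of $m^2$ vertices of $G(H_r)$. Removing the loss altogether seems to require a different construction.

\begin{quest}
Is there an $\varepsilon > 0$ such that arbitrarily large minimal AP graphs have at least $\varepsilon n^2$ edges, where $n$ is the number of vertices?
\end{quest}

Although our graphs have large average degree, the free end of every leg is a leaf. They therefore say nothing about the minimum degree, the remaining parameter considered in \cite{Ben}.

\begin{quest}
Is the minimum degree of a minimal AP graph bounded by an absolute constant?
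\end{quest}

Finally, we return to chromatic symmetric functions. By Wolfgang's result \cite{W97}, every connected $e$\nobreakdash-positive graph is AP, so it contains a minimal AP graph as a spanning subgraph. We do not know whether the graphs $G(H_r)$ are $e$\nobreakdash-positive, and Ravaux's prediction could still be correct under this stronger hypothesis.

\begin{quest}
Does every connected $e$\nobreakdash-positive graph on $n$ vertices have an AP spanning subgraph with $O(n)$ edges?
\end{quest}

\end{document}
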